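# Group-strategyproof cost sharing: a characterization for arbitrary menus, an algorithm, and optimal budget balance for set cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pountourakis and Vidali characterized group-strategyproof cost-sharing mechanisms when each agent is either served or not. We give a characterization for arbitrary finite sets of service levels or bundles. A mechanism is group-strategyproof if and only if it always selects a Pareto-dominant strong equilibrium of its demand game. In the binary case we also answer their algorithmic question, and show that away from ties every such mechanism is an ascending clock auction. As an application, every monotone subadditive cost function has a $2/5$-budget-balanced group-strategyproof mechanism. For unweighted set cover the optimal factor is exactly $1/2$.

## 1. Introduction

### 1.1 Model

The agents are $N=\{1,\dots,n\}$. Agent $i$ has a finite set $A_i$ of *options*, such as service levels or bundles, which contains the option $0$ of no service. A *valuation* is any function $v_i:A_i\to\mathbb R$ with $v_i(0)=0$.

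A mechanism maps a profile $v$ to an allocation $f(v)\in A=\prod_iA_i$ and payments $p(v)$. Utility is value minus payment. We use three axioms.

* **Voluntary participation and no positive transfers (VP):** $0\le p_i(v)\le v_i(f_i(v))$.
* **Consumer sovereignty (CS):** for each $i$ and $a\in A_i$, some report $[a]_i$ gives $i$ the option $a$ whatever the others report.
* **Group-strategyproofness (GSP):** if every agent who misreports is weakly better off than under truthful reporting, then no agent is strictly better off.

The *binary case*, $A_i=\{0,1\}$, is exactly the model of Pountourakis and Vidali [PV]. As there, negative reports are allowed, so an agent can always decline service. In this case we identify allocations with sets and write $b_i=v_i(1)$.

A binary mechanism is *$\alpha$-budget-balanced* for a cost function $C$ if its revenue lies in $[\alpha C(S),C(S)]$ whenever it serves $S$.

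A *scheme* is a family of prices $\xi_i(x)\ge0$, for $x\in A$, with $\xi_i(x)=0$ when $x_i=0$. It is *implementable* if some mechanism satisfying VP, CS and GSP has $p=\xi\circ f$.

### 1.2 Previous results

**Characterization.** Moulin [M] showed that cross-monotonic binary schemes are implementable. Immorlica, Mahdian and Mirrokni [IMM] gave a necessary condition and asked for a characterization. The answer is the main theorem of [PV].

For $L\subseteq U$ and $i\in U$, put
$$[L,U]=\{S:L\subseteq S\subseteq U\},\qquad \mu_i(L,U)=\min\{\xi_i(S):S\in[L+i,U]\}.$$

**Theorem PV.** *A binary scheme is implementable if and only if it is* fence monotone, *meaning that for all $L\subseteq U$:*

* *(a) Some $S\in[L,U]$ has $\xi_i(S)=\mu_i(L,U)$ for all $i\in S$.*
* *(b) For each $i\in U\setminus L$, some $S\in[L+i,U]$ has $\xi_j(S)=\mu_j(L,U)$ for all $j\in S\setminus L$.*
* *(c) If $i\in Y\subseteq U$ and $\xi_i(Y)<\mu_i(L,U)$, then some nonempty $T\subseteq L\setminus Y$ has $\xi_j(Y\cup T)=\mu_j(L,U)$ for all $j\in T$.*

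*In that case every $b$ has a unique* stable pair $L\subseteq U$, *defined by:*

* *(S1) $b_i>\mu_i(L,U)$ for $i\in L$.*
* *(S2) $b_i=\mu_i(L,U)$ for $i\in U\setminus L$.*
* *(S3) Each nonempty $R\subseteq N\setminus U$ contains an $i$ with $b_i<\mu_i(L,U\cup R)$.*

*The mechanisms satisfying VP, CS and GSP are exactly those that use a fence monotone scheme and serve a set as in (a) for the stable pair.*

For several service levels, Moulin [M] related GSP to strong equilibria of the demand game. His characterizations assume exact budget balance and submodular or supermodular costs. Bleischwitz and Schoppmann [BS] gave a sufficient condition. Dobzinski and Ovadia [DO] note that very little is known about GSP for bundles. I know of no cost-independent characterization beyond the binary case.

**Computation.** In [PV] the stable pair is found by exhaustive search, and the existence of a polynomial algorithm is left open. With access to $\mu$, they find the stable pair in polynomial time provided that the outcome is already known.

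**Budget balance.** Cross-monotonic schemes cannot achieve a constant factor for set cover or vertex cover [IMM]. For set cover they achieve $1/(2n)$ [LSWL]. Two-price GSP mechanisms achieve a constant for *symmetric* subadditive costs [BMST]. Using Theorem PV, Immorlica and Pountourakis [IP] obtained factor $1$ for edge cover. They also gave a set cover instance on which no GSP mechanism beats $18/19$.

### 1.3 New results

Given $\xi$ and $v$, let $u_i^v(x)=v_i(x_i)-\xi_i(x)$. An allocation $y\ne x$ *blocks* $x$ if $u_i^v(y)>u_i^v(x)$ for every $i$ with $y_i\neq x_i$.

Let $E(v)$ be the set of unblocked allocations, which we call *equilibria*. They are the strong Nash equilibria of the *demand game*, in which each agent picks her own option and pays according to $\xi$. An equilibrium is *best* if every agent weakly prefers it to every other equilibrium.

**Theorem 1 (characterization).** *For arbitrary finite option sets, a mechanism $(f,p)$ satisfies VP, CS and GSP if and only if there is a scheme $\xi$ such that, for every $v$, the allocation $f(v)$ is a best equilibrium and $p(v)=\xi(f(v))$. In particular, $\xi$ is implementable if and only if every profile has a best equilibrium.*

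The next theorem replaces the exhaustive search in Theorem PV by an explicit procedure.

**Theorem 2 (the binary case).** *Let $\xi$ be an implementable binary scheme.*

1. *The stable pair and an outcome can be computed in polynomial time with $O(n^3)$ evaluations of $\mu$.*
2. *Each set $U$ has an ordering, independent of the bids, with the following property. Start with $U=N$ and offer the prices $\xi_i(U)$ in that order. Delete the first agent who cannot afford her price, and repeat until everyone accepts. If no agent's bid equals one of her possible prices, the final set is the outcome of every implementation of $\xi$. The offers made to an agent never decrease.*
3. *Access to $\mu$ cannot be replaced by access to $\xi$. A deterministic algorithm that queries price vectors $\xi(S)$ needs at least $2^n-2$ queries in the worst case. If $\xi$ is given by a circuit, computing the outcome and payments is NP-hard, and takes polynomial time with an NP oracle.*

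Part 2 says that, away from ties, every GSP mechanism is a clock auction in the sense of Milgrom and Segal [MS]. The procedure resembles the acyclic mechanisms of [MRS].

**Theorem 3 (budget balance).** *In the binary case, with VP and CS assumed throughout:*

1. *Every monotone subadditive $C$ with $C(\emptyset)=0$ has a $2/5$-budget-balanced GSP mechanism that uses $O(n)$ evaluations of $C$.*
2. *If moreover $C$ is integer-valued and $C(\{i\})=1$ for all $i$, some GSP mechanism has revenue between $\max\{C(S)-1,1\}$ and $C(S)$ on every nonempty served set $S$. This covers unweighted set cover and vertex cover.*
3. *For every $\alpha>1/2$, some unweighted set cover instance has no $\alpha$-budget-balanced GSP mechanism.*

*Hence the optimal factor for unweighted set cover is exactly $1/2$.*

The proofs of Theorem 1 and of Theorem 3(1)–(2) are self-contained. Theorem 2 uses Theorem PV. Theorem 3(3) uses Theorem PV and the product Ramsey theorem.

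## 2. Proof of Theorem 1

### 2.1 Necessity

Let $(f,p)$ satisfy the axioms. Define
$$\xi(x)=p([x_1]_1,\dots,[x_n]_n).$$
This is a scheme by VP. Fix $v$, and measure the result at any report profile $w$ by
$$\phi_k(w)=v_k(f_k(w))-p_k(w).$$

**Step 1: payments follow $\xi$, and $f(v)\in E(v)$.** Put $x=f(v)$. Let $v^G$ be the profile $v$ with $v_i$ replaced by $[x_i]_i$ for each $i\in G$. We show by induction on $|G|$ that
$$\phi(v^G)=\phi(v).\tag{1}$$

The case $G=\emptyset$ is trivial, so let $G\neq\emptyset$. For each $i\in G$, strategyproofness at $v^{G-i}$ gives
$$\phi_i(v^G)\le\phi_i(v^{G-i})=\phi_i(v).$$
Agent $i$ receives $x_i$ at both $v$ and $v^G$, so $p_i(v)\le p_i(v^G)$.

Thus, when the true profile is $v^G$, the members of $G$ lose nothing by reporting as in $v$. By GSP nobody gains. Hence $\phi_i(v)=\phi_i(v^G)$ for $i\in G$, and $\phi_k(v)\le\phi_k(v^G)$ for $k\notin G$.

Now fix $i\in G$. At the true profile $v^{G-i}$ she loses nothing by reporting $[x_i]_i$. By GSP, $\phi_k(v^G)\le\phi_k(v^{G-i})=\phi_k(v)$ for $k\notin G$. This proves (1).

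Taking $G=N$ gives $p(v)=\xi(x)$. Suppose that $y$ blocks $x$, and let $G=\{i:x_i=y_i\}$. At the true profile $v^G$, the agents outside $G$ can report $[y_i]_i$ and obtain $y$ at prices $\xi(y)$. By (1) they all gain, which contradicts GSP. So $x\in E(v)$.

**Step 2: $f(v)$ is best.** Let $y\in E(v)$. Now let $v^G$ denote $v$ with $v_i$ replaced by $[y_i]_i$ for $i\in G$. We show by downward induction on $|G|$ that
$$\phi_k(v^G)\ge u^v_k(y)\quad\text{for all }k.$$

The case $G=N$ is trivial. For $i\notin G$, strategyproofness and induction give
$$\phi_i(v^G)\ge\phi_i(v^{G+i})\ge u_i^v(y).\tag{2}$$

It remains to treat $k\in G$. Let $z=f(v^G)$. By Step 1, $\phi(v^G)=u^v(z)$, so we are done if $z=y$.

Otherwise, since $z$ does not block $y$, some $i$ with $z_i\ne y_i$ has $u_i^v(z)\le u_i^v(y)$. This $i$ is outside $G$, and equality holds throughout (2). So at the true profile $v^G$ she loses nothing by reporting $[y_i]_i$.

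Each $k\in G$ receives $y_k$ either way, so by GSP her payment does not fall. Therefore $\phi_k(v^G)\ge\phi_k(v^{G+i})\ge u_k^v(y)$.

The case $G=\emptyset$ completes the proof of necessity. ∎

### 2.2 Sufficiency

Assume that every $v$ has a best equilibrium. All best equilibria at $v$ have the same utility vector, which we call $V(v)$. We use three elementary facts.

**(E1)** *Equilibrium utilities are nonnegative.* Otherwise one agent blocks by choosing $0$.

**(E2)** *$E(w)\subseteq E(v)$ for all $w$ close enough to $v$.* Indeed, $A$ is finite and blocking is defined by strict inequalities.

**(E3)** *Let $x\in E(v)$, and let $t$ be a valuation of agent $j$ such that*
$$t(x_j)\ge\xi_j(x),\qquad t(a)-t(x_j)\le v_j(a)-v_j(x_j)\quad\text{for all }a\ne0.$$
*Then $x\in E(t,v_{-j})$.*

To prove (E3), suppose that $y$ blocks $x$ at $(t,v_{-j})$. If $y_j\ne x_j$, the first inequality forces $y_j\neq0$. The second shows that $j$ gains at least as much under $v_j$ as under $t$. So $y$ blocks $x$ at $v$, a contradiction.

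Say that $j$ *insists on* $a$ if her values for the options outside $\{0,a\}$ are sufficiently negative and, when $a\ne0$, her value for $a$ is sufficiently large. Then every equilibrium gives her $a$. Together with (E1), this shows that every selection of best equilibria satisfies CS and VP. It remains to prove GSP.

**Lemma 4.** *If $z\in E(w_j,v_{-j})$ and $u_j^v(z)\ge V_j(v)$, then $z\in E(v)$.*

*Proof.* First assume that each $v_k$ with $k\ne j$ is *generic*, meaning that $u_k^v(x)\neq u_k^v(y)$ whenever $x_k\ne y_k$. Abbreviate $E(t)=E(t,v_{-j})$ and $V_j(t)=V_j(t,v_{-j})$.

Let $x\in E(t)$ differ from a best equilibrium $y$. Every $k\neq j$ with $x_k\ne y_k$ strictly prefers $y$. Since $y$ does not block $x$,
$$x_j\ne y_j\quad\text{and $j$ is indifferent between $x$ and $y$.}\tag{3}$$
In particular, every member of $E(t)$ gives $j$ utility $V_j(t)$.

For each $a\in A_j$, exactly one allocation $y^a$ with $y^a_j=a$ lies in $\bigcup_tE(t)$. One exists, because $j$ can insist on $a$. If there were two, then by (E3) both would be equilibria when $j$ insists on $a$ strongly enough. By (3), both would equal a best equilibrium there.

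Put $\pi(a)=\xi_j(y^a)$. We claim that
$$V_j(t)=\max_{a}\,\bigl(t(a)-\pi(a)\bigr).\tag{4}$$

The left side equals one of the terms on the right. By (E2) and (3), each $t$ has a neighbourhood in which $|V_j(t')-V_j(t)|\le\|t'-t\|_\infty$. So $V_j$ is $1$-Lipschitz.

For $a\neq0$, raising $t(a)$ by a large $M$ makes $V_j$ equal to $t(a)+M-\pi(a)$. Hence $V_j(t)\ge t(a)-\pi(a)$. For $a=0$ this inequality is (E1). This proves (4).

Now $z=y^a$ for $a=z_j$, and by hypothesis $a$ attains the maximum in (4) at $t=v_j$. There are valuations $t'$ arbitrarily close to $v_j$ at which $a$ is the only maximizer. For these, $E(t')=\{y^a\}$. By (E2), $z\in E(v)$.

In general, choose generic valuations $v'_k$ close to $v_k$, for $k\ne j$, with
$$v'_k(a)-v'_k(z_k)<v_k(a)-v_k(z_k)\quad\text{for all }a\neq z_k.$$
This is possible because these inequalities define an open set with $v_k$ in its closure, and genericity excludes finitely many hyperplanes. Put $v'_j=v_j$.

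By (E3), $z\in E(w_j,v'_{-j})$. By (E2), $E(v')\subseteq E(v)$, so $V_j(v')\le V_j(v)\le u_j^v(z)$. The generic case gives $z\in E(v')\subseteq E(v)$. ∎

To extend Lemma 4 to coalitions, we need a member whose surplus can be removed without helping the other members. The argument is in the spirit of the harm relation of [PV].

For $Q\subseteq N$, let $v\langle Q\rangle$ be obtained from $v$ by subtracting $V_i(v)$ from $v_i(a)$, for all $i\in Q$ and $a\neq0$.

**Lemma 5.**

1. *Every nonempty $Q$ contains a $k$ with $V_k(v\langle Q\rangle)=0$.*
2. *Every nonempty $K$ contains an $i$ with $V_k(v\langle i\rangle)\le V_k(v)$ for all $k\in K-i$.*

*Proof.* (1) Otherwise a best equilibrium $y$ at $v\langle Q\rangle$ gives every $k\in Q$ positive utility, so $y_k\ne0$. By (E3), $y\in E(v)$. But $u_k^v(y)>V_k(v)$ for $k\in Q$, a contradiction.

(2) For distinct $i,k\in K$, draw an arc $i\to k$ if $V_k(v\langle i\rangle)>V_k(v)$. If the claim fails, there is a directed cycle. Let $Q$ be its vertex set.

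Take $k\in Q$ with predecessor $i$, and let $z$ be a best equilibrium at $v\langle i\rangle$. By (E3), a best equilibrium at $v$ remains an equilibrium at $v\langle i\rangle$. Hence $u_l^v(z)\ge V_l(v)$ for all $l\ne i$. The inequality is strict for $l=k$.

We can therefore apply (E3) to each $l\in Q-i$ in turn. (If $z_l=0$, then $V_l(v)=0$ and her valuation does not change.) This gives $z\in E(v\langle Q\rangle)$, so
$$V_k(v\langle Q\rangle)\ge u_k^v(z)-V_k(v)>0.$$
This holds for all $k\in Q$, contradicting part 1. ∎

**Lemma 6.** *If $y\in E(w_K,v_{-K})$ and $u_i^v(y)\ge V_i(v)$ for all $i\in K$, then $y\in E(v)$.*

*Proof.* We use induction on $|K|$, for all profiles at once. The case $K=\emptyset$ is trivial. Otherwise choose $i\in K$ by Lemma 5(2).

Define a valuation $t$ of agent $i$ by $t(y_i)=v_i(y_i)-V_i(v)$, with very negative values on the options outside $\{0,y_i\}$. This is consistent with $t(0)=0$, because $y_i=0$ implies $V_i(v)=0$. We have $t(y_i)\ge\xi_i(y)$, and $t\le v\langle i\rangle_i$ pointwise. Put $v'=(t,v_{-i})$.

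By (E1) and Lemma 5(1), every $z\in E(v')$ satisfies
$$u_i^{v\langle i\rangle}(z)\ge u_i^{v'}(z)\ge0=V_i(v\langle i\rangle).$$
Lemma 4 therefore gives $E(v')\subseteq E(v\langle i\rangle)$. So for $k\in K-i$,
$$V_k(v')\le V_k(v\langle i\rangle)\le V_k(v)\le u_k^{v'}(y).$$

If the negative values of $t$ are low enough, (E3) lets us replace $w_i$ by $t$, giving $y\in E(w_{K-i},v'_{-(K-i)})$. By induction, $y\in E(v')$. Since $u_i^v(y)\ge V_i(v)$, Lemma 4 gives $y\in E(v)$. ∎

Finally, suppose that the agents in $K$ misreport at the true profile $v$, that the outcome is $y$, and that none of them loses. By Lemma 6, $y\in E(v)$. The truthful outcome is a best equilibrium, so nobody gains. This proves GSP and completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

From now on we work in the binary case. A set $Y$ is an equilibrium if and only if it is

* *affordable:* $b_i\ge\xi_i(Y)$ for all $i\in Y$; and
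* *closed:* no nonempty $T\subseteq N\setminus Y$ has $b_j>\xi_j(Y\cup T)$ for all $j\in T$.

Note that $\mu_i(L,U)$ is nondecreasing in $L$ and nonincreasing in $U$.

### 3.1 Two lemmas

**Lemma 7.** *Let $L\subseteq U$ and $\emptyset\ne W\subseteq U\setminus L$. Then some $j\in W$ has $\mu_j(L\cup W,U)=\mu_j(L,U)$.*

*Proof.* We suppress $U$. For $i,j\in W$, say as in [PV] that $i$ *harms* $j$ if $\mu_j(L+i)>\mu_j(L)$.

Suppose that $i$ harms $j$, and that $S$ attains the minimum defining $\mu_j(L)$. Apply (c) to the pair $(L+i,U)$ with $Y=S$. The only possible $T$ is $\{i\}$. So $i\notin S$, and $S+i$ attains $\mu_i(L+i)=\mu_i(L)$.

Going backwards around a cycle of the harm relation would thus produce ever larger sets. So the relation is acyclic, and some $k\in W$ harms no member of $W$.

If $W=\{k\}$, take $j=k$. Otherwise, induction on $|W|$, applied to $L+k$ and $W-k$, gives $j\in W-k$ with $\mu_j(L\cup W)=\mu_j(L+k)=\mu_j(L)$. ∎

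Let $(L^*,U^*)$ be the stable pair at $b$.

**Lemma 8.** *Every set in $[L^*,U^*]$ is closed. Moreover, suppose that $L\cup U^*\subseteq U$ and $b_i>\mu_i(L,U)$ for all $i\in L$. Then*
$$b_j\ge\mu_j(L^*,U^*)\ge\mu_j(L,U)\quad\text{for all }j\in U^*.$$

*Proof.* Let $Y\in[L^*,U^*]$ and $\emptyset\neq T\subseteq N\setminus Y$. If $R=T\setminus U^*$ is nonempty, (S3) gives $j\in R$ with $b_j<\xi_j(Y\cup T)$. Otherwise (S2) gives $b_j\le\xi_j(Y\cup T)$ for all $j\in T$. So $Y$ is closed.

The first displayed inequality follows from (S1) and (S2). If the second fails, some $Y\in[L^*,U^*]$ containing $j$ has $\xi_j(Y)<\mu_j(L,U)$. The set $T$ given by (c) then shows that $Y$ is not closed, a contradiction. ∎

### 3.2 Part 1: the algorithm

Start with $U=N$, and repeat the following two steps until $U$ does not change.

1. Set $L=\emptyset$. Iterate $L\leftarrow\{i\in U:b_i>\mu_i(L,U)\}$ until $L$ does not change.
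2. Set $U\leftarrow\{i\in U:b_i\ge\mu_i(L,U)\}$.

Return $(L,U)$.

**Running time.** Let $L_0=\emptyset,L_1,\dots$ be the iterates in step 1. The update reverses inclusion, so applying it twice preserves inclusion. Hence $L_{2t}\subseteq L_{2t+1}$ and $L_{2t}\subseteq L_{2t+2}$.

If $W=L_{2t+1}\setminus L_{2t}$ is nonempty, Lemma 7 gives $j\in W$ with
$$b_j>\mu_j(L_{2t},U)=\mu_j(L_{2t+1},U).$$
Then $j\in L_{2t+2}\setminus L_{2t}$. So step 1 ends within $2n+1$ iterations. There are at most $n+1$ rounds, so the total is $O(n^3)$ evaluations.

**Correctness.** By Lemma 8, the inclusion $U^*\subseteq U$ is maintained. At the end, each $j\in L^*$ has $b_j>\mu_j(L^*,U^*)\ge\mu_j(L,U)$, so $L^*\subseteq L$.

Consequently every $j\in U$ has $b_j\ge\mu_j(L,U)\ge\mu_j(L^*,U)$. By (S3), $U\setminus U^*$ is empty. Finally, each $j\in L$ has $b_j>\mu_j(L,U)\ge\mu_j(L^*,U^*)$, so $j\in L^*$ by (S2). Thus $(L,U)=(L^*,U^*)$.

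**Finding an outcome.** Put $m_i=\mu_i(L^*,U^*)$. Call $S\in[L^*,U^*]$ *good* if $\xi_i(S)=m_i$ for all $i\in S$. By Theorem PV, the good sets are the permitted outcomes, and one exists.

To test whether a subinterval $[L',U']$ contains a good set, repeatedly look for $i\in U'$ with $\mu_i(L',U')>m_i$. No good set in the interval contains such an $i$. If $i\in L'$, answer no. Otherwise delete $i$ from $U'$ and continue. If no such $i$ remains, condition (a) for $(L',U')$ supplies a good set, so answer yes.

A test takes $O(n^2)$ evaluations. Fixing the agents one at a time finds a good set with at most $n$ tests. ∎

### 3.3 Part 2: the clock auction

Apply Lemma 7 repeatedly with $W=U\setminus L$, starting from $L=\emptyset$. This orders $U$ as $i_1,i_2,\dots$ so that
$$\xi_{i_t}(U)=\mu_{i_t}(\{i_1,\dots,i_{t-1}\},U).$$

Suppose that there are no ties, so $L^*=U^*$ by (S2). Assume inductively that $U^*\subseteq U$. When $i_t$ receives her offer, every $i$ in $L=\{i_1,\dots,i_{t-1}\}$ has $b_i>\xi_i(U)\ge\mu_i(L,U)$. If $i_t\in U^*$, Lemma 8 gives
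$$b_{i_t}\ge\xi_{i_t}(U^*)\ge\xi_{i_t}(U).\tag{5}$$
So no member of $U^*$ is ever deleted. All members of the final set have positive utility, and $U^*$ is closed. Hence the final set is $U^*$.

For monotonicity of the offers, let $U'$ be any set reached during the run. Raise the bids of its members above all prices. The run is unchanged until it reaches $U'$, and then it stops. By (5) for the new bids, $\xi_i(U')$ is at least every earlier offer to $i\in U'$. ∎

### 3.4 Part 3: hardness

For nonempty $Z\subseteq N$, let every member of $S$ pay $1$ if $S=Z$, and $2$ otherwise. This scheme is fence monotone:

* If $Z\notin[L,U]$, all prices in the interval are $2$, so (a) and (b) hold. In (c) we must have $Y=Z$, and $T=L\setminus Z$ works.
* If $Z\in[L,U]$, use $Z$ for (a). For (b), use $Z$ if $i\in Z$, and $L+i$ otherwise. Condition (c) is vacuous.

When all bids are $3/2$, the only equilibrium is $Z$. A query at $S\neq Z$ reveals only that $S\ne Z$. There are $2^n-1$ candidates, so $2^n-2$ queries are needed.

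For circuits, $\mu$ can be computed by binary search with an NP oracle, and part 1 applies.

For NP-hardness, let agents $1,\dots,n-1$ pay $1$ whenever served, and let agent $n$ pay $g(S-n)$, where $g$ is any Boolean circuit. A best equilibrium always exists: choose a minimizer $R$ of $g$ subject to
$$\{i<n:b_i>1\}\subseteq R\subseteq\{i<n:b_i\ge1\},$$
and add agent $n$ if $b_n\ge g(R)$. So the scheme is implementable by Theorem 1. At $b=(1,\dots,1,2)$, agent $n$ pays $\min g$, which is NP-hard to compute. ∎

## 4. Proof of Theorem 3

### 4.1 A family of implementable schemes

Write $X_{<i}=\{j\in X:j<i\}$, and define $X_{>i}$ and $X_{\ge i}$ similarly. Write $c(X)=\sum_{j\in X}c_j$.

**Lemma 9.** *Let $c_1,\dots,c_n>0$ and $\theta_1\ge\dots\ge\theta_n$. Let $F:2^N\to\mathbb R$ satisfy $0\le F(X+i)-F(X)\le c_i$ for all $X$ and $i$. Put*
$$d_i(X)=c(X_{<i})-F(X-i)-\theta_i.$$
*Charge $i\in S$ the price $c_i$ if $d_i(S)<0$, and $0$ otherwise. This scheme is implementable, and an outcome can be computed with at most $n$ evaluations of $F$.*

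*Proof.* We use two properties.

**(D1)** $d_i(X)$ does not depend on whether $i\in X$. It weakly increases when an agent before $i$ is added or an agent after $i$ is removed.

**(D2)** $d_i(X)\le d_k(X)$ for $i<k$.

The first is immediate from the bounds on $F$. For the second, let $\chi=1$ if $i\in X$, and $\chi=0$ otherwise. Then $c(X_{<k})\ge c(X_{<i})+\chi c_i$, while $F(X-k)\le F(X)\le F(X-i)+\chi c_i$ and $\theta_k\le\theta_i$.

Given $b$, put
$$H=\{i:b_i\ge c_i\},\qquad P=\{i:b_i>0\},\qquad X^t=H_{<t}\cup P_{\ge t}.$$
Let $\tau$ be the least $t\le n$ with $d_t(X^t)\ge0$, or $n+1$ if there is none. By Theorem 1, it suffices to show that $X=X^\tau$ is a best equilibrium.

*Affordable.* For $i\ge\tau$ we have $d_i(X)\ge d_\tau(X)\ge0$. For $i<\tau$ we have
$$d_i(X)\le d_{\tau-1}(X)=d_{\tau-1}(X^{\tau-1})<0.$$
So agent $i$ has utility $\max(b_i-c_i,0)$ if $i<\tau$, and $\max(b_i,0)$ otherwise.

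*Closed.* A set $T$ that could join with positive utilities would lie in $P\setminus X=P_{<\tau}\setminus H$. Its first member $j$ has $d_j(X\cup T)\le d_j(X)<0$. She would pay $c_j>b_j$, a contradiction.

*Best.* Let $Y$ be an equilibrium. An agent can do better in $Y$ only if she precedes $\tau$ and is served for free. Suppose that this happens, and let $i<\tau$ be the first free member of $Y$.

Since $Y$ is affordable, $Y_{<i}\subseteq H$. By (D2), any single agent after $i$ could join $Y$ for free. Since $Y$ is closed, $P_{>i}\subseteq Y$. Now (D1) gives $d_i(X^i)\ge d_i(Y)\ge0$, contradicting $i<\tau$. ∎

### 4.2 Parts 1 and 2

**Part 1.** Put $c_i=C(\{i\})$. An agent with $c_i=0$ never affects the cost. Serve such agents for free when they bid positively, and ignore them when treating the others. So assume that $c_1\ge\dots\ge c_n>0$.

Apply Lemma 9 with $F=C$ and $\theta_i=c_i/2$. By (D2), the paying members of a set $S$ form an initial segment of $S$. Let $R$ be their total payment. The first two members of $S$, if they exist, always pay, because for them $c(S_{<i})\le C(S-i)$.

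If everyone pays, then $R\ge C(S)$. Otherwise let $i$ be the first free member. Then $c_i\le R/2$, and
$$R\ge C(S-i)+c_i/2\ge C(S)-c_i/2\ge C(S)-R/4.$$
So $R\ge\frac45C(S)$ in both cases.

If at most two agents pay, then $R\le2C(S)$. Otherwise the last payer $l$ has $c_l\le R/3$ and $R-c_l<C(S)+c_l/2$. Hence $R<C(S)+R/2$, and again $R\le2C(S)$.

Halving all prices preserves implementability and puts the revenue in $[\frac25C(S),C(S)]$. ∎

**Part 2.** Apply Lemma 9 with $c_i=1$, $\theta_i=1/2$ and $F=\max(C-1,0)$. The $t$-th member $i$ of $S$ pays if and only if
$$t\le\max\{C(S-i),1\}.$$
Since $C(S)-1\le C(S-i)\le C(S)\le|S|$, the number of payers lies between $\max\{C(S)-1,1\}$ and $C(S)$. In particular it is at least $C(S)/2$. ∎

Part 1 also applies to the optimal value of a fractional covering program. For weighted vertex cover, standard rounding loses a factor of $2$. This gives a polynomial-time GSP mechanism that recovers at least $1/5$ of the cost of the cover it builds.

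### 4.3 Part 3

We use the multipartite instance of [IMM]. Fix an integer $r\ge2$, and put $k=r^3$ and $\varepsilon=k^{-2}$. The agents form $k$ disjoint groups $P_1,\dots,P_k$, each of a large size $\ell$. The covering sets are the transversals, so
$$C(S)=\max_q|S\cap P_q|.$$

Let $\xi$ be the scheme of an $\alpha$-budget-balanced GSP mechanism. By CS every set is served at some profile, so the budget inequalities hold for every set. We show that $\alpha\le\frac12+\frac6r$ when $\ell$ is large enough. Since $r$ is arbitrary, this proves part 3.

**Making prices nearly uniform.** The product Ramsey theorem [GRS] states the following. Given $s_1,\dots,s_k$, a size $m$ and a number of colours, if $\ell$ is large enough, then every colouring of $\prod_q\binom{P_q}{s_q}$ is constant on $\prod_q\binom{P'_q}{s_q}$ for some $m$-element subsets $P'_q\subseteq P_q$.

Order each group. Colour a set that has one or two members in every group by its list of prices, rounded down to multiples of $\varepsilon$. The list is arranged by group and then by order within the group. These prices lie in $[0,2]$, so the number of colours does not depend on $\ell$.

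Apply the theorem successively to each $s\in\{1,2\}^k$, ending with two agents in each group. Rename these pairs $P_1,\dots,P_k$.

Call a set $S$ of the remaining agents *full* if it meets every pair, and put $D(S)=\{q:P_q\subseteq S\}$. For two full sets with the same $D$:

* each agent in a pair $P_q$ with $q\in D$ pays the same price in both, up to $\varepsilon$;
* for $q\notin D$, the representatives of $P_q$ in the two sets pay the same price, up to $\varepsilon$.

Let $w_q$ be the largest price paid by a member of $P_q$ in a full set with $D=\emptyset$. For $q\neq p$, let $w^p_q$ be the largest price paid by a member of $P_q$ in a full set with $D=\{p\}$. Then
$$\sum_qw_q\le1+\frac1k\le2,\qquad\sum_{q\ne p}w_q^p\le2+\frac1k\le3.$$
Averaging over all $r$-element sets of indices gives one, $Q$, with
$$\sum_{q\in Q}w_q+2\sum_{\substack{p,q\in Q\\p\ne q}}w_q^p\le\frac{2r}k+\frac{6r^2}k\le\frac8r.\tag{6}$$

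For a full set $S$, let $\rho(S)$ be the total payment of the agents in its complete pairs.

**Complete pairs always pay a lot.** We claim that every full $S$ with $\emptyset\ne D(S)\subseteq Q$ satisfies
$$\rho(S)\ge2\alpha-1-\frac1k-\sum_{q\in Q}w_q.\tag{7}$$

Fix $\eta>0$. Let $j\in S\cap P_q$ bid $w_q+\eta$ if $q\notin D(S)$, and $w_q+\xi_j(S)+\eta$ if $q\in D(S)$. All other agents bid $-1$. The outcome $X\subseteq S$ is affordable and closed.

Suppose that $X$ contains no pair. Extend it to a transversal $Z\subseteq S$. Every member of $Z$ bids more than her price in $Z$, so closedness gives $X=Z$. But $S\setminus Z$ is nonempty, and each of its members bids more than her price in $S$. This contradicts closedness.

Hence $C(X)=2$, and
$$2\alpha\le\sum_{j\in S}b_j\le1+\frac1k+\sum_{q\in Q}w_q+\rho(S)+|S|\eta.$$
Letting $\eta\to0$ proves (7).

**In some set they pay little.** Take a full set $U$ with $D(U)=Q$. Its revenue is at most $2$, so some pair $P_p$ with $p\in Q$ pays at most $2/r$ in $U$.

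For each $q\in Q-p$, take a full set $Y$ with $D(Y)=\{p,q\}$. Apply Lemma 7 to the interval $[Y\setminus P_q,Y]$ with $W=P_q$. It gives $e_q\in P_q$ with
$$\xi_{e_q}(Y)\le\xi_{e_q}\bigl((Y\setminus P_q)+e_q\bigr)\le w_q^p.$$
Let $e'_q$ be the other member of $P_q$.

Put $L=U\setminus\{e_q:q\in Q-p\}$. Then $L$ is full, $D(L)=\{p\}$ and $D(L+e_q)=\{p,q\}$. Therefore
$$\mu_{e'_q}(L,U)\le\xi_{e'_q}(L)\le w_q^p,\qquad\mu_{e_q}(L,U)\le\xi_{e_q}(L+e_q)\le w_q^p+\varepsilon.$$
Also $\sum_{j\in P_p}\mu_j(L,U)\le\sum_{j\in P_p}\xi_j(U)\le2/r$.

By (a), some $S\in[L,U]$ charges each member $j$ exactly $\mu_j(L,U)$. This set is full, has $p\in D(S)\subseteq Q$, and satisfies
$$\rho(S)\le\frac2r+2\sum_{q\in Q-p}w_q^p+r\varepsilon.\tag{8}$$

Combining (6), (7) and (8),
$$2\alpha-1\le\frac{10}r+\frac1k+r\varepsilon\le\frac{12}r.$$
This completes the proof of Theorem 3. ∎

## 5. Scope and open questions

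The criterion in Theorem 1 quantifies over valuations. It is a finite condition, since only the agents' rankings of the finitely many allocations matter. In the binary case, Theorem 1 and Theorem PV show that it is equivalent to fence monotonicity. I do not give an analogous list of price conditions for larger menus.

Like [PV], the characterization concerns unrestricted valuations. The necessity proof works on any product domain that contains the reports required by CS, but smaller domains may admit further mechanisms.

For general monotone subadditive costs, the optimal budget-balance factor lies in $[2/5,1/2]$, and its exact value remains open. No welfare guarantee is claimed for the mechanisms of Theorem 3.

## References

* [BMST] Y. Bleischwitz, B. Monien, F. Schoppmann, K. Tiemann. The power of two prices: beyond cross-monotonicity. MFCS 2007.
* [BS] Y. Bleischwitz, F. Schoppmann. Group-strategyproof cost sharing for metric fault tolerant facility location. SAGT 2008.
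* [DO] S. Dobzinski, S. Ovadia. Combinatorial cost sharing. EC 2017; arXiv:1704.08480.
* [GRS] R. Graham, B. Rothschild, J. Spencer. *Ramsey Theory*, 2nd edition. Wiley, 1990.
* [IMM] N. Immorlica, M. Mahdian, V. Mirrokni. Limitations of cross-monotonic cost-sharing schemes. *ACM Transactions on Algorithms* 4, 2008.
* [IP] N. Immorlica, E. Pountourakis. On budget-balanced group-strategyproof cost-sharing mechanisms. WINE 2012, 244–255.
* [LSWL] X.-Y. Li, Z. Sun, W. Wang, W. Lou. Cost sharing and strategyproof mechanisms for set cover games. *Journal of Combinatorial Optimization*, 2010.
* [M] H. Moulin. Incremental cost sharing: characterization by coalition strategy-proofness. *Social Choice and Welfare* 16, 1999.
* [MRS] A. Mehta, T. Roughgarden, M. Sundararajan. Beyond Moulin mechanisms. *Games and Economic Behavior* 67, 2009.
* [MS] P. Milgrom, I. Segal. Clock auctions and radio spectrum reallocation. *Journal of Political Economy* 128, 2020.
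* [PV] E. Pountourakis, A. Vidali. A complete characterization of group-strategyproof mechanisms of cost-sharing. *Algorithmica* 63, 2012; arXiv:1001.1901.
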